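\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\q}{\mathbf q}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\title{Branching Random Walks in Space-Time Random Environment:\\
A Short Proof of the Global and Local Growth Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Comets and Yoshida proved that the survival and the growth rate of a branching
random walk in an i.i.d.\ space-time environment are governed by the free energy
of a directed polymer, both for the whole population and along rays. We give one
short, self-contained proof of both theorems. Its main step is a recursive
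inequality for the running minimum of the discounted population, which yields
survival and the sharp growth rate together. The proof needs no theorem on
branching processes in random environment, and no comparison between
point-to-point and point-to-plane free energies. It also dispenses with the
$k\ln k$ hypothesis of the original statements.
\end{abstract}

\tableofcontents

\section{Introduction}

Particles walk on $\Z^d$ and reproduce at every step, according to offspring laws
drawn independently at each point of space-time. This system is the branching
random walk in random environment (BRWRE) of Birkner \cite{Bir03}. Write $B_t$
for its $t$-th generation, and call \emph{survival} the event that no generation
is empty. One would like to know whether this event has positive probability,
and how large $|B_t|$ becomes when it occurs.

Comets and Yoshida \cite{CY11} expressed the answers through the free energy
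$\Psi$ of a directed polymer in random environment (DPRE). Under integrability
conditions, the population dies out if $\Psi<0$. If $\Psi>0$ it may survive, and
then $|B_t|=e^{\Psi t+o(t)}$. They obtained a parallel theorem along each
rational direction. The aim of this note is to prove these two theorems from
first principles.

The case $\Psi=0$ was settled afterwards by Garet and Marchand \cite{GM13}, who
proved extinction outside degenerate situations; we do not treat it. Gantert and
Junk \cite{GJ17} established the survival criterion for a continuous-time model
with disasters. For a class of linear systems, Fukushima and Yoshida \cite{FY12}
showed that survival forces exponential growth, without identifying the rate.

\medskip\noindent
{\bf Notations.} Throughout, $\N=\{0,1,\ldots\}$, and $|x|$ is the $\ell^1$ norm
of a vector $x$. Expectation under a measure $P$ is written $P[\,\cdot\,]$. We
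put $a\wedge b=\min(a,b)$ and $\ln0=-\infty$.

\subsection{Backgrounds}

When the environment depends on time only, one obtains the Smith--Wilkinson
process. Its survival criterion is in \cite{SW69,AK71a}, its Kesten--Stigum
theorem in \cite{AK71b}, and its growth rate without a $k\ln k$ condition in
\cite{Tan77}.

The lower bounds of \cite{CY11} are a reduction to this theory. The lineages that
visit a given ray at all multiples of a time $T$ form a Smith--Wilkinson process,
to which the theorems of \cite{SW69,AK71a,AK71b} are applied. To reach the rate
$\Psi$, one must also know that pinning the endpoint of the polymer at the origin
does not change the free energy \cite{CH04}. A restart scheme with stopping
times, adapted from \cite{Gri83}, and a construction of many unrelated lineages
complete the argument. The supercritical case of \cite{GJ17} uses the same
embedding, and most of the work there goes into the pinning statement.

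We avoid this reduction. For the whole population, we show directly that the mean
of
\[
\min_{0\le j\le k}r^{-jT}|B_{jT}|
\]
stays away from $0$ as $k\to\infty$, when $1\le r<e^{\Psi}$ and $T$ is large.
The mean $u$ of this minimum given the environment satisfies an inequality
involving its own translates. After taking logarithms and averaging, the mean of
$\ln u$ cancels, and a lower bound on the mean of $u$ remains
(Lemma~\ref{key}).

Several ingredients are borrowed. Cancelling a logarithmic mean by stationarity
is the device of Athreya and Karlin \cite{AK71a} for survival probabilities.
Lemma~\ref{jensen} is the usual superadditivity argument for polymers
\cite{CSY03}, and Lemma~\ref{moment} is a condensed form of the martingale method
of \cite{CSY03,LW09,CY11}. L\'evy's zero-one law is a standard tool for growth
models; see \cite{GM13} for this one. Letting unrelated particles cover different
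sets of times, as we do with two particles in Lemma~\ref{quenched}, is an idea of
\cite{CY11}. What we have not seen elsewhere is the use of the cancellation for a
running minimum, and for all endpoints at once. The former makes a limit theorem
unnecessary, and the latter makes pinning unnecessary. No result of the cited
papers is assumed below.

\subsection{The model}

An environment $\q=(q_{t,x})_{(t,x)\in\N\times\Z^d}$ is a family of probability
measures on $\N$, which is i.i.d.\ under a law $Q$. Given $\q$, the process
starts from a single particle at $(0,0)$. A particle at $(t,x)$ picks a uniform
neighbour $y$ of $x$, and is replaced by $k$ children at $(t+1,y)$ with
probability $q_{t,x}(k)$. All steps and offspring numbers are independent. This
defines the quenched law $P^\q$, and the annealed law is $P=\int Q(d\q)P^\q$.
The set of particles at $(t,x)$ is $B_{t,x}$, taken to be empty if
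$x\notin\Z^d$, and $B_t=\bigcup_xB_{t,x}$.

\subsection{The associated directed polymer}

Let $m_{t,x}=\sum_kk\,q_{t,x}(k)$. Our standing assumption, as in \cite{CY11}, is
\begin{equation}\label{hyp1}
Q[m_{0,0}+m_{0,0}^{-1}]<\infty ,
\end{equation}
and we put $A=Q[m_{0,0}]\,Q[m_{0,0}^{-1}]$. With $(S_t)$ a simple random walk
from $0$ under $P_S$, the partition functions are
\[
Z_{t,x}=P_S\Big[\mathbf 1\{S_t=x\}\prod_{j=0}^{t-1}m_{j,S_j}\Big],
\qquad Z_t=\sum_xZ_{t,x}.
\]
Conditioning on the previous generation gives $P^\q[|B_{t,x}|]=Z_{t,x}$ by
induction.

For $\theta\in\mathbb Q^d$ with $|\theta|\le1$, the times at which
$P_S(S_t=t\theta)>0$ form the set
\[
\N(\theta)=\{t\in\N:\ t\theta\in\Z^d,\ t-t|\theta|\in2\Z\}.
\]
It is the nonnegative part of a nonzero subgroup of $\Z$, so it equals
$n(\theta)\N$ for some integer $n(\theta)\ge1$. The free energy and the
directional free energy are
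\begin{equation}\label{free}
\Psi=\lim_{t\to\infty}\frac1tQ[\ln Z_t],\qquad
\psi(\theta)=\lim_{t\to\infty,\ t\in\N(\theta)}\frac1tQ[\ln Z_{t,t\theta}].
\end{equation}
Their existence is part of Lemma~\ref{jensen}.

\section{The results}

\subsection{Global and local survival, and growth rates}

Besides \eqref{hyp1}, the lower bounds use the condition
\begin{equation}\label{hyp2}
Q\Big[\ln\frac1{1-q_{0,0}(0)}\Big]<\infty .
\end{equation}

\begin{theorem}[global growth]\label{global}\leavevmode
\begin{description}
\item[a)] For $0<\e\le2A$ and $t\in\N$,
\[
P\big(|B_t|\ge e^{(\Psi+\e)t}\big)\le e^{-\e^2t/(4A)}.
\]
For each $\e>0$, $P$-a.s., $|B_t|\le e^{(\Psi+\e)t}$ eventually. If $\Psi<0$,
then $P(\mathrm{survival})=0$.
\item[b)] If $\Psi>0$ and \eqref{hyp2} holds, then $P^\q(\mathrm{survival})>0$
for $Q$-a.e.\ $\q$. Moreover, for each $\e>0$, up to $P$-null sets,
\[
\{\mathrm{survival}\}
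=\Big\{\lim_{t\to\infty}\frac1t\ln|B_t|=\Psi\Big\}
=\big\{|B_t|\ge e^{(\Psi-\e)t}\text{ eventually}\big\}.
\]
\end{description}
\end{theorem}

\begin{theorem}[local growth]\label{local}
Fix $\theta\in\mathbb Q^d$ with $|\theta|\le1$.
\begin{description}
\item[a)] For $0<\e\le2A$ and $t\in\N$,
\[
P\big(|B_{t,t\theta}|\ge e^{(\psi(\theta)+\e)t}\big)\le e^{-\e^2t/(4A)}.
\]
For each $\e>0$, $P$-a.s., $|B_{t,t\theta}|\le e^{(\psi(\theta)+\e)t}$
eventually. If $\psi(\theta)<0$, then
$P(B_{t,t\theta}\ne\emptyset\text{ i.o.})=0$.
\item[b)] If $\psi(\theta)>0$ and \eqref{hyp2} holds, then
\[
P^\q\big(B_{t,t\theta}\ne\emptyset\text{ for every }t\in\N(\theta)\big)>0
\quad\text{for $Q$-a.e.\ }\q .
\]
Moreover, for each $\e>0$, up to $P$-null sets and with $t$ running through
$\N(\theta)$,
\[
\{B_{t,t\theta}\ne\emptyset\text{ i.o.}\}
=\Big\{\lim_{t\to\infty}\frac1t\ln|B_{t,t\theta}|=\psi(\theta)\Big\}
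=\big\{|B_{t,t\theta}|\ge e^{(\psi(\theta)-\e)t}\text{ eventually}\big\}.
\]
\end{description}
\end{theorem}

\noindent{\bf Remarks:}
{\bf 1)} These statements contain Theorems 2.1.1 and 2.1.2 of \cite{CY11}. The
tail bounds there have the form $3e^{-c_1\e^2t}$ for $0<\e\le c_2$.

\smallskip\noindent
{\bf 2)} For the growth assertions in (b), \cite{CY11} also assumes
\[
Q\Big[Z_{t,t\theta}^{-1}\,P^\q\big[|B_{t,t\theta}|\ln|B_{t,t\theta}|\big]\Big]
<\infty\quad\text{for all positive }t\in\N(\theta),
\]
with $\theta=0$ in the global theorem. That this can be dropped is to be expected
from \cite{Tan77}. In our proof no such condition arises.

\smallskip\noindent
{\bf 3)} In \cite{CY11}, local growth is stated on the event that the ray is
occupied at every time of $\N(\theta)$. Theorem~\ref{local} asks only for
infinitely many such times.

\section{Preliminaries}

\subsection{A common setting for the two theorems}

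Define an integer $n$, and finite sets $\Gamma_t$ for $t\in n\N$, by
\[
\begin{array}{lll}
\text{global case:}& n=1, & \Gamma_t=\{x:\ P_S(S_t=x)>0\};\\[2pt]
\text{local case:}& n=n(\theta), & \Gamma_t=\{t\theta\}.
\end{array}
\]
\emph{From now on the times $s,t,T,\ell$ are multiples of $n$.} In both cases
$\Gamma_s+\Gamma_t\subset\Gamma_{s+t}$, and the walk can reach each point of
$\Gamma_t$ in $t$ steps. Put
\[
N_t=\sum_{x\in\Gamma_t}|B_{t,x}|,\qquad
Y_t=P^\q[N_t]=\sum_{x\in\Gamma_t}Z_{t,x}.
\]
Thus $N_t$ is $|B_t|$ or $|B_{t,t\theta}|$, and $N_0=1$.

For $j\in\N$, let $\cG_j=\sigma(q_{i,x}:i<j,\ x\in\Z^d)$, and let $\cF_j$ be
generated by $\cG_j$ and the history of the particles up to time $j$. The shifted
environment $\tau_{s,x}\q=(q_{s+\cdot,\,x+\cdot})$ has law $Q$ and is independent
of $\cF_s$ under $P$.

For $v\in B_{s,x}$, let $N^v_t$ count the descendants of $v$ that lie in
$x+\Gamma_t$ at time $s+t$, with $N^v_0=1$. Then
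\begin{equation}\label{branch}
N_{s+t}\ge\sum_{x\in\Gamma_s}\ \sum_{v\in B_{s,x}}N^v_t .
\end{equation}
The definition of the model gives the \emph{branching property}: under
$P^\q(\,\cdot\,|\cF_s)$ the processes $N^v$, $v\in B_s$, are independent, and for
$v\in B_{s,x}$ the law of $N^v$ is that of $N$ under $P^{\tau_{s,x}\q}$.
Consequently, under $P(\,\cdot\,|\cF_s)$ each $N^v$ has the law of $N$ under $P$.

We shall also use a crude bound. The $P^\q$-probability that the line of first
children exists up to time $t$ and follows a given path $0=x_0,\ldots,x_t$ of the
walk is
\[
\prod_{j=0}^{t-1}\frac{1-q_{j,x_j}(0)}{2d}.
\]
This is $Q$-a.s.\ positive, since $m_{0,0}>0$ a.s.\ by \eqref{hyp1}. The path may
end at any $x\in\Gamma_t$. It may also be chosen with $x_s\in\Gamma_s$ for all
$s\le t$, by repeating the steps of a path from $0$ to $\Gamma_n$. Hence, with
$H_t=\{N_s\ge1\text{ for all }s\le t\}$ and $x\in\Gamma_t$,
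\begin{equation}\label{crude}
\begin{gathered}
P^\q(B_{t,x}\ne\emptyset)\text{ and }P^\q(H_t)\text{ are $Q$-a.s.\ positive},\\
\text{and under \eqref{hyp2} their logarithms are $Q$-integrable.}
\end{gathered}
\end{equation}

\subsection{Two facts on DPRE}

\begin{lemma}\label{jensen}\leavevmode
\begin{description}
\item[a)] Let $w_x$, $x\in\Gamma_T$, be positive and $\cG_T$-measurable, with sum
$w$. Let $u$ be a positive function of $\q$, and $u_x=u\circ\tau_{T,x}$. If
$\ln w$ and $\ln u$ are integrable, then
\[
Q\Big[\ln\sum_{x\in\Gamma_T}w_xu_x\Big]\ge Q[\ln w]+Q[\ln u].
\]
\item[b)] Each $\ln Y_t$ is integrable, and
\[
\gamma:=\lim_{t\to\infty}\frac1tQ[\ln Y_t]=\sup_{t>0}\frac1tQ[\ln Y_t]
\le\ln Q[m_{0,0}].
\]
\end{description}
\end{lemma}

\begin{proof}
a) By concavity, $\ln\sum_xw_xu_x\ge\ln w+\sum_x(w_x/w)\ln u_x$. Take
expectations, noting that $u_x$ is independent of $w_x/w$ and has the law of $u$.

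b) We have $Q[Y_t]\le Q[m_{0,0}]^t$, and $Y_t\ge(2d)^{-t}\prod_{j<t}m_{j,x_j}$
for any path ending in $\Gamma_t$. With \eqref{hyp1} and Jensen's inequality,
this gives integrability and the upper bound. Taking $P^\q$-means in
\eqref{branch} gives $Y_{s+t}\ge\sum_{x\in\Gamma_s}Z_{s,x}\,Y_t\circ\tau_{s,x}$.
So $Q[\ln Y_t]$ is superadditive by (a), and Fekete's lemma applies.
\end{proof}

By \eqref{free}, $\gamma=\Psi$ in the global case and $\gamma=\psi(\theta)$ in
the local case. The next lemma serves only for the upper bounds, and is proved in
the Appendix.

\begin{lemma}\label{moment}
For $0\le\alpha\le1$, we have $Q[Y_t^\alpha]\le e^{(\alpha\gamma+A\alpha^2)t}$.
\end{lemma}

\section{Proofs}

\subsection{Proof of Theorem \ref{global}(a) and Theorem \ref{local}(a)}
\label{upper}

Take $\alpha=\e/(2A)\le1$. By concavity $P^\q[N_t^\alpha]\le Y_t^\alpha$, so
Markov's inequality and Lemma~\ref{moment} give
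\[
P\big(N_t\ge e^{(\gamma+\e)t}\big)\le e^{-\alpha(\gamma+\e)t}Q[Y_t^\alpha]
\le e^{-\e^2t/(4A)}.
\]
The almost sure bounds follow from the Borel--Cantelli lemma. If $\gamma<0$, they
force the integer $N_t$ to vanish eventually. At times outside $\N(\theta)$ the
ray is unoccupied, and there is nothing to prove. \qed

\subsection{Survival and growth along multiples of a fixed time}

\begin{lemma}\label{key}
Assume \eqref{hyp2}, and let $1\le r<e^\gamma$. Then for some $T>0$,
\[
P\Big(\inf_{j\in\N}r^{-jT}N_{jT}>0\Big)>0 .
\]
\end{lemma}

\begin{proof}
Choose $T$ with $Q[\ln Y_T]>T\ln r$. In this proof $x$ ranges over $\Gamma_T$.
For an integer $L\ge1$, set
\[
w_x=P^\q\big[|B_{T,x}|\wedge L\big],\qquad w=\sum_xw_x .
\]
Since $P^\q(B_{T,x}\ne\emptyset)\le w_x\le w\le Y_T$, \eqref{crude} shows that
$w_x>0$ a.s.\ and that $\ln w$ is integrable. As $L\uparrow\infty$ we have
$w\uparrow Y_T$. By monotone convergence we may fix $L$ such that
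\[
\delta:=Q[\ln w]-T\ln r>0 .
\]

Now fix $k\in\N$ and define
\[
M_k=\min_{0\le j\le k}r^{-jT}N_{jT}\in[0,1],\qquad
u=P^\q[M_k],\qquad u_x=u\circ\tau_{T,x}.
\]
Since $r^{-kT}P^\q(H_{kT})\le u\le1$, \eqref{crude} shows that $\ln u$ is
integrable too. Let $v$ range over the particles counted by $N_T$, and form
$M_k^v$ from $N^v$ in the same way. A minimum of sums is at least the sum of the
minima, so \eqref{branch} and $r\ge1$ give
\begin{equation}\label{rec}
\begin{split}
r^TM_k\ \ge\ r^TM_{k+1}
&=r^T\wedge\min_{0\le j\le k}r^{-jT}N_{T+jT}\\
&\ge1\wedge\sum_vM_k^v\ \ge\ 1-\prod_v(1-M_k^v).
\end{split}
\end{equation}
Put $U=\sum_x(|B_{T,x}|\wedge L)\,u_x$. By the branching property,
\[
P^\q\Big[\prod_v(1-M_k^v)\,\Big|\,\cF_T\Big]
=\prod_x(1-u_x)^{|B_{T,x}|}\le e^{-U}\le\frac1{1+U}.
\]
Take $P^\q$-means in \eqref{rec} and use $U\le L\sum_xu_x$:
\[
r^Tu\ \ge\ P^\q\Big[\frac U{1+U}\Big]\ \ge\ \frac{\sum_xw_xu_x}{1+L\sum_xu_x}.
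\]
Next take logarithms and $Q$-means. By Lemma~\ref{jensen}(a) and
$\ln(1+y)\le y$,
\[
T\ln r+Q[\ln u]\ \ge\ Q[\ln w]+Q[\ln u]-L|\Gamma_T|\,Q[u].
\]
The finite term $Q[\ln u]$ cancels, and we are left with
\[
P[M_k]=Q[u]\ge\frac{\delta}{L|\Gamma_T|}.
\]
This bound does not depend on $k$. By bounded convergence,
$\inf_jr^{-jT}N_{jT}=\lim_kM_k$ has positive mean.
\end{proof}

\subsection{Growth rate at all large times}

\begin{lemma}\label{growth}
Assume \eqref{hyp2} and $\gamma>0$. Then the events $\{N_t\ge1\text{ i.o.}\}$ and
$\{t^{-1}\ln N_t\to\gamma\}$ agree $P$-a.s.\ and have positive probability.
\end{lemma}

\begin{proof}
Take $r$ and $T$ as in Lemma~\ref{key}, and let
\[
E_s=\Big\{\liminf_{j\to\infty}r^{-jT}N_{s+jT}>0\Big\},\qquad s\in n\Z .
\]
Then $E_{s+T}=E_s$ and $P(N_t\ge1\text{ i.o.})\ge P(E_0)>0$. Apply \eqref{branch}
and the branching property to one of the particles counted by $N_t$, say the
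first in genealogical order. This gives
\begin{equation}\label{levy}
P(E_s\,|\,\cF_t)\ge\mathbf 1\{N_t\ge1\}\,P(E_{s-t}).
\end{equation}
With $t=s\ge0$ we get $P(E_s)\ge P(N_s\ge1)P(E_0)>0$. By periodicity,
$p:=\min_sP(E_s)>0$.

As $t\to\infty$, the left side of \eqref{levy} tends a.s.\ to $\mathbf 1_{E_s}$,
by L\'evy's zero-one law. On $\{N_t\ge1\text{ i.o.}\}$ the right side is at least
$p$ infinitely often. So almost surely on this event every $E_s$ occurs, and
hence $\liminf_tt^{-1}\ln N_t\ge\ln r$. Let $r\uparrow e^\gamma$ along a
sequence, and use Section~\ref{upper} for the upper limit. The opposite inclusion
is clear.
\end{proof}

\subsection{Proof of Theorem \ref{global}(b) and Theorem \ref{local}(b)}

In both cases, up to $P$-null sets,
\[
\{N_t\ge1\text{ i.o.}\}\subset\{t^{-1}\ln N_t\to\gamma\}
\subset\{N_t\ge e^{(\gamma-\e)t}\text{ eventually}\}
\subset\{N_t\ge1\text{ i.o.}\},
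\]
where the first inclusion is Lemma~\ref{growth}. In the global case the first
event is survival. This proves the identities between events, and the remaining
assertions are the following lemma.

\begin{lemma}\label{quenched}
Assume \eqref{hyp2} and $\gamma>0$, and let $H=\{N_t\ge1\text{ for all }t\}$.
Then $P^\q(H)>0$ for $Q$-a.e.\ $\q$.
\end{lemma}

\begin{proof}
Fix $z\in\Gamma_n$ and write $\tau=\tau_{n,z}$. We first check that $P(H)>0$. In
the global case this is Lemma~\ref{growth}. In the local case, that lemma
provides $\ell$ such that $H'=\{N_t\ge1\text{ for all }t\ge\ell\}$ has positive
probability. Now $H$ occurs if there are two particles $v,v'$ at $(n,z)$ such
that $N^v$ realizes $H_\ell$ and $N^{v'}$ realizes $H'$. By the branching
property and the independence of $\tau\q$ and $\cF_n$,
\[
P(H)\ge P(|B_{n,z}|\ge2)\;Q\big[P^\q(H_\ell)\,P^\q(H')\big].
\]
The second factor is positive by \eqref{crude}. Following one path shows that the
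first is at least $(2d)^{-n}Q[\sum_{k\ge2}q_{0,0}(k)]^n$, which is positive
because $Q[m_{0,0}]\ge e^\gamma>1$.

So in both cases $C=\{\q:P^\q(H)>0\}$ satisfies $Q(C)>0$. Since
\[
P^\q(H)\ge P^\q(B_{n,z}\ne\emptyset)\,P^{\tau\q}(H),
\]
\eqref{crude} gives $\tau^{-1}C\subset C$ a.s. These two sets have the same
measure, so $C=\tau^{-j}C$ a.s.\ for every $j$. Thus $C$ is independent of every
$\cG_{jn}$, hence of itself, and $Q(C)=1$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{moment}}

Write $\ln Y_t-Q[\ln Y_t]=\sum_{j=0}^{t-1}D_j$, where
$D_j=Q[\ln Y_t|\cG_{j+1}]-Q[\ln Y_t|\cG_j]$. Fix $j$, and let
$\cH=\sigma(q_{i,x}:i\ne j,\ x\in\Z^d)\supset\cG_j$. Splitting the paths
according to $S_j$ gives a finite sum
\[
Y_t=c\sum_xp_x\,m_{j,x},
\]
in which $c>0$ and the probability vector $(p_x)$ are $\cH$-measurable. On an
enlarged space, let $(m'_x)$ be a copy of $(m_{j,x})_x$ independent of $\q$, and
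put
\[
Y'=c\sum_xp_x\,m'_x,\qquad X=\ln(Y_t/Y').
\]
Since $Q[\ln Y'|\cG_{j+1}]=Q[\ln Y_t|\cG_j]$, we have $D_j=Q[X|\cG_{j+1}]$.

Given $\cH$, the variables $Y_t$ and $Y'$ are i.i.d., so $X$ is conditionally
symmetric. Convexity gives $c/Y'\le\sum_xp_x/m'_x$, and therefore
\[
Q[\cosh X\,|\,\cH]=Q[e^X\,|\,\cH]=Q[Y_t/c\,|\,\cH]\;Q[c/Y'\,|\,\cH]\le A .
\]
The power series shows that $\cosh(\alpha y)\le1+\alpha^2\cosh y$ for
$0\le\alpha\le1$. By Jensen's inequality and symmetry,
\[
Q[e^{\alpha D_j}|\cG_j]\le Q[e^{\alpha X}|\cG_j]
=Q[\cosh(\alpha X)|\cG_j]\le1+A\alpha^2\le e^{A\alpha^2}.
\]
Conditioning successively on $\cG_{t-1},\ldots,\cG_0$ yields
$Q[Y_t^\alpha]\le\exp(\alpha Q[\ln Y_t]+A\alpha^2t)$. Finally,
$Q[\ln Y_t]\le\gamma t$ by Lemma~\ref{jensen}(b). \qed

\end{document}
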